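\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\BB{\mathcal{B}}
\def\TT{\mathcal{T}}
\def\Sop{\mathbb{S}}
\def\Hop{\mathsf{H}}
\def\Gr{\operatorname{Gr}}
\def\amb{\mathrm{amb}}
\def\van{\mathrm{van}}
\def\Tcon{T_{\mathrm{A,con}}}

\title{Conjecture $\mathcal{O}$ and Gamma conjecture I fail for Fano manifolds without birational contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Fano manifolds of Picard number two and of any prescribed index on which every effective divisor is nef, and which violate Conjecture $\OO$ or Gamma conjecture I of Galkin, Golyshev and Iritani. The toric counterexamples known so far all have a birational contraction. Ours have none: both extremal contractions are fibrations whose general fibers are projective spaces. The manifolds are projective bundles over linear sections of Grassmannians. We determine their quantum spectrum through the abelian/non-abelian correspondence, and show that the principal asymptotic class can be supported on a single jumping fiber.
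\end{abstract}

\section{Introduction}

The Gamma conjectures were proposed by Galkin, Golyshev and Iritani \cite{GGI} to connect the quantum cohomology of a Fano manifold $X$ with its topology. Let $\hat c_1$ be the operator of small quantum multiplication by $c_1(X)$ on the even cohomology, with all Novikov variables equal to $1$. Let $\rho$ be its spectral radius and $i_X$ the Fano index. One says that $X$ has \textbf{Property $\OO$} if $\rho$ is a simple eigenvalue of $\hat c_1$ and every eigenvalue $u$ with $|u|=\rho$ satisfies $u^{i_X}=\rho^{i_X}$. \textbf{Conjecture $\OO$} asserts that this always holds.

A weaker condition, called (SR) in \cite{GHIKLS}, is that $\hat c_1$ has a simple eigenvalue whose real part is strictly larger than that of all the others. Under (SR), the $J$-function of $X$ has a limiting direction $A_X\in H^*(X)$ along the anticanonical ray, the \textbf{principal asymptotic class}. \textbf{Gamma conjecture I} asserts that $A_X$ is proportional to the Gamma class $\widehat\Gamma_X$. It was stated under Property $\OO$ in \cite{GGI} and under (SR) in \cite{GHIKLS}.

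Both conjectures have been proved for Grassmannians \cite{GGI}, Fano threefolds of Picard number one \cite{GZ}, Fano complete intersections in projective spaces \cite{GI,SS,Ke}, del Pezzo surfaces \cite{HKLY} and flag varieties \cite{CL,Chow}. In general they are false. Galkin, Hu, Iritani, Ke, Li and Su \cite{GHIKLS} showed that $\PP_{\PP^n}(\OO\oplus\OO(n))$, $n\geq3$, violates Conjecture $\OO$ for odd $n$ and Gamma conjecture I for even $n$, and they found many more toric failures of Property $\OO$ by computer.

They also traced the failure to birational geometry. Their manifold has two extremal contractions, a $\PP^1$-fibration and a divisorial contraction, and each corresponds to a boundary of the K\"ahler moduli space. For even $n$, the principal asymptotic class is $\widehat\Gamma_X$ near the first boundary, and it is supported on the exceptional divisor near the second. The dependence of this class on the K\"ahler parameters is studied further in \cite{HKLS}.

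It is therefore natural to try to rescue the two conjectures by excluding birational contractions. The remaining manifolds are those on which every effective divisor is nef. They include the flag varieties and all Fano manifolds of Picard number one.

\begin{question}
Do Conjecture $\OO$ and Gamma conjecture I hold for Fano manifolds that have no birational contraction?
\end{question}

Toric geometry cannot supply a negative answer, because a smooth projective toric variety on which every effective divisor is nef is a product of projective spaces \cite{FS}. In this paper we answer the Question in the negative for both conjectures, using non-abelian quotients. Our examples have Picard number two. We do not settle the case of Picard number one.

\subsection{Main theorems}

\begin{theorem}\label{main}
For every $i\geq1$ there are Fano manifolds of index $i$, Picard number two and arbitrarily large dimension, on which every effective divisor is nef, of each of the following two kinds.
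\begin{itemize}
\item Property $\OO$ holds and Gamma conjecture I fails.
\item Property $\OO$ fails, (SR) holds, and Gamma conjecture I fails.
\end{itemize}
\end{theorem}

The examples depend on integers $k\geq2$, $r\geq2$, $a\geq1$ and $n>r$. Throughout the paper we put
\[
s=k-1,\qquad N=n+s,\qquad l=n-r,\qquad b=a+ks .
\]
Let $B\subset\Gr(k,N)$ be the intersection of $l$ general Pl\"ucker hyperplanes, and let $S$ be the tautological subbundle. We define
\[
X=\PP_B\big(\OO^{\oplus a}\oplus S^{\oplus s}\big),\qquad Z=\PP_B(\OO^{\oplus a})\subset X,
\]
where $\PP$ denotes the bundle of lines. Write $h=c_1(S^\vee)$ and $\xi=c_1(\OO_X(1))$. The inclusion $S\subset\C^N\otimes\OO$ gives a morphism
\[
\varphi:X\longrightarrow\PP\big(\C^a\oplus(\C^N)^{\oplus s}\big).
\]
We will see that $X$ is Fano with $c_1(X)=rh+b\xi$, and that its extremal contractions are the projection to $B$ and $\varphi$. The general fiber of $\varphi$ is $\PP^{r-1}$. Over $\PP(\C^a)$ the fibers jump to copies of $B$, and their union is $Z$.

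Following \cite{GHIKLS}, the \textbf{A-model conifold value} of $X$ is $\Tcon=\limsup_m|m!\,G_m|^{1/m}$, where $\sum G_mt^m$ is the quantum period.

\begin{theorem}\label{precise}
Fix $k,r,a$. Let $\mu$ be the root of $\mu^r=s+\mu^{-b}$ with $1<\mu<k^{1/r}$. For all sufficiently large $n$ coprime to $s$, the following statements hold.
\begin{itemize}
\item[(i)] We have
\[
\rho=r\left(\frac{\sin(k\pi/n)}{\sin(\pi/n)}\right)^{n/r}\big(1+O(k^{-n/r})\big),
\qquad \Tcon\leq2(r+b)\mu^n .
\]
\item[(ii)] If $k$ is even, then $\rho$ is not an eigenvalue of $\hat c_1$.
\item[(iii)] If $k$ is odd, then $X$ has Property $\OO$. If $k=2$, then $X$ satisfies (SR).
\item[(iv)] In both cases of (iii), the class $A_X$ lies in the ideal of $H^*(X)$ generated by $[Z]$. In particular it is not proportional to $\widehat\Gamma_X$.
\end{itemize}
\end{theorem}

Theorem \ref{main} follows from this and Proposition \ref{geometry}. Take $k=3$ or $k=2$, take $r=2i$, and choose $a$ so that $b$ is an odd multiple of $i$.

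\begin{remark}
For $a=1$, the locus $Z$ is a single fiber of $\varphi$. The simplest series is $\PP(\OO\oplus S)$ over a linear section of $\Gr(2,n+1)$ of codimension $n-2$. It has dimension $n+2$, and $\varphi$ is generically a $\PP^1$-bundle over $\PP^{n+1}$.
\end{remark}

\begin{remark}
The weak form of the modified Gamma conjecture I of \cite{GHIKLS} assumes that $\Tcon$ is the simple rightmost eigenvalue. Our examples do not contradict it. They show that its hypothesis can fail, by a factor exponential in the dimension, when there is no birational contraction.
\end{remark}

Theorem \ref{precise} rests on an exact description of the spectrum. Let $\Lambda=\C[x_1,\dots,x_k,\xi]^{S_k}$, put $h=x_1+\dots+x_k$, and consider the polynomial
\[
F(w)=w^N-qh^l(w-\xi)^s .
\]
Let $\BB$ be the quotient of $\Lambda[q,p]$ by the relations
\begin{equation}\label{bethe}
\prod_{i=1}^k(w-x_i)\ \text{ divides }\ F(w),\qquad\qquad \xi^a\prod_{i=1}^k(\xi-x_i)^s=p .
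\end{equation}
The first condition means that the $k$ coefficients of the remainder vanish. Let $\Sigma$ be the finite scheme $\operatorname{Spec}\BB/(q-1,p-1)$. On $X$ we record a curve class $\beta$ by the monomial $q^{h\cdot\beta}p^{\xi\cdot\beta}$.

\begin{theorem}\label{ring}
If $n$ is coprime to $s$, there is an isomorphism of $\C[h,\xi,q,p]$-modules
\[
\BB[h^{-1}]\cong QH(X)[h^{-1}],
\]
where $h$ and $\xi$ act on the small quantum cohomology by quantum multiplication. The eigenvalues of $\hat c_1$ of modulus greater than $b$, counted with multiplicity, are the values of modulus greater than $b$ of the function $u=rh+b\xi$ on $\Sigma$.
\end{theorem}

\subsection{Abelianization and jumping fibers}

The abelian/non-abelian correspondence of Bertram, Ciocan-Fontanine, Kim and Sabbah \cite{BCK,CKS} computes the genus-zero theory of a GIT quotient from that of the quotient by a maximal torus. Our $X$ is a complete intersection in a quiver flag variety. For such spaces the correspondence is due to Webb \cite{Webb} and Kalashnikov \cite{Kal}, and Gu and Kalashnikov \cite{GK} used it to describe the quantum cohomology of the ambient space. We apply Weyl-invariant differential operators to the toric $I$-function to obtain the relations \eqref{bethe} on $X$. A monodromy argument then shows that every solution with $h\neq0$ occurs in the spectrum, with the expected multiplicity.

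The construction has two ingredients. First, the abelian quotient does have birational contractions, since it carries effective divisors of classes $\xi-x_i$ that are not nef. The Weyl group permutes them. With $k$ copies of $S$, a determinant would turn them into an effective divisor of class $k\xi-h$ on $X$. We take only $k-1$ copies, and then no such divisor exists. The negative factors remain in the $I$-function, however, and they produce eigenvalues attached to the jumping fibers.

Second, these eigenvalues are governed by sums of $k$ roots of unity, as for Grassmannians \cite{GG,GGI}, while those of the general fiber are governed by a single root. The $l$ hyperplane sections raise the ratio between the two to the power $n/r$. This effect of hyperplane sections on the spectrum is familiar from \cite{GI}. For large $n$, it makes the point $q=p=1$ behave like a point near the boundary $p=0$ corresponding to $\varphi$. The idea of reading the spectrum near such a boundary is taken from \cite{GHIKLS}.

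\subsection{Structure}

Section \ref{prelim} describes the geometry of $X$ and states the results we quote. Theorem \ref{ring} is proved in Section \ref{secring}. In Section \ref{secspec} we locate the large eigenvalues. In Section \ref{secclass} we estimate the $J$-function and finish the proof of Theorem \ref{precise}.

\section{Preliminaries}\label{prelim}

Cohomology always means even cohomology with complex coefficients, graded by complex degree. Let
\[
W=\PP_{\Gr(k,N)}\big(\OO^{\oplus a}\oplus S^{\oplus s}\big),
\]
so that $X\subset W$ is a complete intersection of $l$ divisors of class $h$. We regard $x_1,\dots,x_k$ as the Chern roots of $S^\vee$. Then $\Lambda$ surjects onto $H^*(W)$.

\subsection{Geometry of $X$}

\begin{proposition}\label{geometry}
The manifold $X$ is Fano, with $\operatorname{Pic}X=\Z h\oplus\Z\xi$ and $c_1(X)=rh+b\xi$. Its index is $\gcd(r,b)$. The morphism $\varphi$ is surjective with general fiber $\PP^{r-1}$, on which $h$ is the hyperplane class. Every effective divisor on $X$ is nef, and $X$ has no birational contraction.
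\end{proposition}

\begin{proof}
We have $\dim B=s(n-1)+r-1\geq3$, so $\operatorname{Pic}B=\Z h$ by the Lefschetz theorem. By adjunction and the relative Euler sequence, $c_1(X)=(N-l)h+b\xi-sh=rh+b\xi$. This class is ample because $X$ embeds in the product of $B$ and the target of $\varphi$.

Consider a point $[v_0:v_1:\dots:v_s]$ of the target, with $v_0\in\C^a$ and $v_1,\dots,v_s\in\C^N$ linearly independent. The $k$-planes containing $v_1,\dots,v_s$ form a linear space $\PP^{n-1}$ in the Pl\"ucker embedding. The fiber of $\varphi$ is its intersection with $l$ hyperplanes, a linear space of dimension at least $r-1$. Hence $\varphi$ is surjective. Since $\dim X-(a+sN-1)=r-1$, the general fiber is $\PP^{r-1}$.

Thus $h$ and $\xi$ are nef and not big, so they span the two boundary rays of the pseudo-effective cone. It follows that every effective class is nef and every big class is ample.
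\end{proof}

Let $H_\amb\subset H^*(X)$ be the image of $H^*(W)$. By the weak and hard Lefschetz theorems, $H^*(B)$ is the orthogonal direct sum of the image of $H^*(\Gr(k,N))$ and the vanishing cohomology. The latter lies in the middle degree and is annihilated by $h$. The projective bundle formula therefore gives an orthogonal decomposition
\begin{equation}\label{van}
H^*(X)=H_\amb\oplus H_\van,\qquad h\cup H_\van=0 .
\end{equation}

\subsection{$J$-functions}\label{secJ}

Let $M$ be $W$ or $X$, and let $J_M(\tau,z)=1+\tau/z+O(z^{-2})$ be its big $J$-function. For $\alpha\in H^*(M)$ put $\Sop_M(\alpha)=z\partial_\alpha J_M|_{\tau=0}$, and extend $\Sop_M$ linearly over $\C[z][[q,p]]$. This operator is the identity modulo $(q,p)$, and $\Sop_M(1)=J_M(0,z)$. With $D_h=h+zq\partial_q$ and $D_\xi=\xi+zp\partial_p$, the quantum differential equations read
\begin{equation}\label{qde}
D_h\Sop_M(v)=\Sop_M(h\star v+zq\partial_qv),\qquad D_\xi\Sop_M(v)=\Sop_M(\xi\star v+zp\partial_pv).
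\end{equation}
The space
\[
\TT_M=\Sop_M\big(H^*(M)[z][[q,p]]\big)
\]
is the tangent space to Givental's cone at $zJ_M(0,z)$ \cite{CG}. We suppress the customary change of sign of $z$. Consequently, if $zI(t)$ is a formal family on the cone and $I(0)=1+O(z^{-2})$, then
\begin{equation}\label{tangent}
I(0)=J_M(0,z),\qquad z\partial_tI|_{t=0}\in\TT_M .
\end{equation}

\subsubsection*{Quantum Lefschetz}

Define the hypergeometric modification $\Hop$, linear over $\C[z^{\pm1}]$, by
\[
\Hop(\alpha\,q^dp^e)=\alpha|_X\cdot\prod_{j=1}^d(h+jz)^l\cdot q^dp^e,\qquad\alpha\in H^*(W).
\]

\begin{proposition}[{\cite{CG}, \cite[Section 2]{Iri}; see also \cite{Coates}}]\label{lefschetz}
The family $z\,\Hop J_W(\tau,z)$ lies on the cone of $X$. The operator $\Sop_X$ sends $H_\amb$ to series with coefficients in $H_\amb$, and $H_\amb[q,p]$ is a subring of $QH(X)$.
\end{proposition}

\subsubsection*{The principal asymptotic class}

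Put $J(t)=t^{c_1(X)}J_X(0,1)|_{q=t^r,\,p=t^b}$. Its component in $H^0(X)$ is the quantum period.

\begin{proposition}[{\cite[Section 3]{GGI}, \cite[Proposition 3.8]{GI}}]\label{asymp}
If $X$ satisfies (SR) with rightmost eigenvalue $T$, then $t^{\dim X/2}e^{-Tt}J(t)$ converges to a nonzero multiple of $A_X$ as $t\to+\infty$.
\end{proposition}

The references assume Property $\OO$, but the argument needs only (SR); see \cite[Remark 3.1.9]{GGI} and \cite[Section 2.1]{GHIKLS}. Indeed, $t^{\dim X/2}J(t)$ is the coordinate vector of the unit with respect to the canonical flat frame at $z=1/t$. The unit has a nonzero component along the eigenline of $T$, because that line is spanned by an idempotent.

\subsection{The abelian quotient}

The variety $W$ is a GIT quotient of $\operatorname{Hom}(\C^k,\C^N)\oplus\C^a\oplus(\C^k)^{\oplus s}$ by $GL(k)\times\C^\times$. The quotient by the maximal torus is the smooth toric variety
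\[
Y=\PP\Big(\OO^{\oplus a}\oplus\bigoplus_{i=1}^k\OO(-x_i)^{\oplus s}\Big)\longrightarrow(\PP^{N-1})^k,
\]
with
\[
H^*(Y)=\C[x_1,\dots,x_k,\xi]\Big/\Big(x_1^N,\dots,x_k^N,\ \xi^a\prod_i(\xi-x_i)^s\Big).
\]
Multiplication by $\Delta=\prod_{i<j}(x_i-x_j)$ identifies $H^*(W)$ with the anti-invariant part of $H^*(Y)$.

Write $[\gamma]_m=\prod_{j=1}^m(\gamma+jz)$ for $m\geq0$, and $[\gamma]_m^{-1}=\prod_{m<j\leq0}(\gamma+jz)$ for $m<0$. The $I$-function of $Y$ is
\[
I^Y=\sum_{d_1,\dots,d_k,e\geq0}\frac{Q_1^{d_1}\cdots Q_k^{d_k}\,p^e}{[\xi]_e^a\ \prod_i[x_i]_{d_i}^N\,[\xi-x_i]_{e-d_i}^s}.
\]
Let $D_i=x_i+zQ_i\partial_{Q_i}$. For a polynomial $f$ in $x_i,\xi,z$, let $f(D)$ be the result of substituting $D_i$ for $x_i$ and $D_\xi$ for $\xi$. Comparing coefficients gives
\begin{equation}\label{gkz}
D_i^NI^Y=Q_i(D_\xi-D_i)^sI^Y,\qquad D_\xi^a\prod_i(D_\xi-D_i)^s\,I^Y=p\,I^Y .
\end{equation}
Here the terms with $d_i=0$, respectively $e=0$, on the left vanish by the relations of $H^*(Y)$.

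For $f\in\Lambda[z]$, define a series $I^W_f$ with coefficients in $H^*(W)$ by
\[
\Delta\cdot I^W_f=\big(f(D)\,\Delta(D)\,I^Y\big)\big|_{Q_1=\dots=Q_k=(-1)^sq}.
\]

\begin{proposition}[\cite{Webb,CK}]\label{abelian}
We have $I^W_1=J_W(0,z)$, and $I^W_f\in\TT_W$ for all $f\in\Lambda[z]$.
\end{proposition}

To be precise, Webb's formula \cite{Webb} identifies the quasimap big $I$-function of $W$ with insertion $tf$, for $f\in\Lambda$, as $I^W_{\exp(tf/z)}$. The torus that scales the coordinates of $\C^N$ and $\C^a$ and the $s$ copies of $S$ acts on $W$ with isolated fixed points. So by \cite{CK}, $z$ times this series lies on the cone of $W$. The coefficient of $q^dp^e$ in $I^W_1$ is homogeneous of degree $-nd-be$, where $\deg z=1$. Hence $I^W_1=1+O(z^{-2})$, and \eqref{tangent} applies.

\section{Quantum cohomology of $X$}\label{secring}

\subsection{Structure of proof}

We prove Theorem \ref{ring} in three steps. The equations \eqref{gkz} give a surjection from $\BB$ onto $H_\amb[q,p]$. Next we show that $\BB[h^{-1}]$ is a domain whose fraction field is generated by $h,\xi,q,p$. Finally, we use this irreducibility and the specialization $p=0$ to show that the kernel of the surjection and the vanishing cohomology both disappear when $h$ is inverted.

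From now on we set $\deg q=r$ and $\deg p=b$. The divisibility condition in \eqref{bethe} is equivalent to the vanishing of the homogeneous polynomials
\[
F_j=\sum_{i=1}^k\frac{x_i^jF(x_i)}{\prod_{m\neq i}(x_i-x_m)},\qquad0\leq j<k,
\]
which are unitriangular combinations of the coefficients of the remainder. The quotient $\BB/(q,p)$ is $H^*(W)$, which has finite dimension. So the $k+1$ relations, together with $q$ and $p$, form a regular sequence in $\Lambda[q,p]$, a polynomial ring in $k+3$ variables. Therefore $\BB$ is a free $\C[q,p]$-module of finite rank.

\subsection{The relations}

\begin{lemma}\label{surj}
There is a surjective map of $\C[h,\xi,q,p]$-modules $\Phi:\BB\to H_\amb[q,p]$ with $\Phi(1)=1$. Moreover, $J_X(0,z)=\Hop I^W_1$.
\end{lemma}

\begin{proof}
Put $I_f=\Hop I^W_f$. The coefficient of $q^dp^e$ in $I_1$ has degree $-rd-be$. As $r,b\geq2$, we get $I_1=1+O(z^{-2})$. By Propositions \ref{lefschetz} and \ref{abelian} and by \eqref{tangent}, we have $I_1=J_X(0,z)$ and $\Hop\Sop_W(\alpha)\in\TT_X$ for $\alpha\in H^*(W)$.

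The operator $\Hop$ commutes with $p$, $D_h$ and $D_\xi$, and it satisfies $\Hop\circ q=D_h^l\circ q\circ\Hop$. Since $\TT_X$ is stable under $D_h$, it follows that $\Hop(\TT_W)\subset\TT_X$. Thus $I_f=\Sop_X(v_f)$ for a unique $v_f$. By homogeneity and Proposition \ref{lefschetz}, $v_f$ lies in $H_\amb[q,p,z]$.

Define $\Phi(f)=v_f|_{z=0}$ for $f\in\Lambda$, and extend $\C[q,p]$-linearly. We have $I_{hf}=D_hI_f$ and $I_{\xi f}=D_\xi I_f$, so \eqref{qde} shows that $\Phi$ is $\C[h,\xi]$-linear. Since $\Phi(f)\equiv f|_X$ modulo $(q,p)$, the map $\Phi$ is surjective by the graded Nakayama lemma.

It remains to show that $\Phi$ kills the ideal of relations. Let $f\in\Lambda$. Applying $f(D)\Delta(D)$ to the second equation of \eqref{gkz} gives
\[
I_{f\xi^a\prod_i(\xi-x_i)^s}=p\,I_{f(x,\,\xi+z)} .
\]
So $\Phi$ kills $f$ times the second relation in \eqref{bethe}.

For the first relation, note that $\Delta_i=\Delta/\prod_{m\neq i}(x_i-x_m)$ is a polynomial not involving $x_i$. Define $f'\in\Lambda$ and $f''\in\Lambda[z]$ by
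\[
\Delta f'=f\sum_i\Delta_i\,x_i^{j+N},\qquad
\Delta f''=\sum_i\Delta_i\,(x_i+z)^j(x_i-\xi)^s\,f|_{x_i\mapsto x_i+z}.
\]
This makes sense because both right-hand sides are antisymmetric polynomials. Apply $f(D)\Delta_i(D)D_i^j$ to the $i$-th equation of \eqref{gkz}, sum over $i$, and set $Q_i=(-1)^sq$. The result is $I^W_{f'}=qI^W_{f''}$, and hence $I_{f'}=D_h^l(qI_{f''})$. Therefore $\Phi$ kills $f'-qh^lf''|_{z=0}=fF_j$.
\end{proof}

\subsection{Irreducibility}

\begin{lemma}\label{domain}
Suppose that $n$ is coprime to $s$. Then $\BB[h^{-1}]$ is a domain. It has the same fraction field as its subring $\BB_0$ generated by $h^{\pm1},\xi,q,p$. The element $p$ is not a unit in $\BB_0$.
\end{lemma}

\begin{proof}
The rational function $y=w^N/(w-1)^s$ has degree $N$ and three branch points. Its monodromy is an $N$-cycle around $y=0$, has cycle type $(s,n)$ around $y=\infty$, and is a transposition around the image of the remaining critical point $w=N/n$. Number the sheets by $\Z/N$ along the $N$-cycle. The transposition splits this cycle into cycles of lengths $s$ and $n$, so it has the form $(j,\,j+s)$. Since $s$ is coprime to $N$, the monodromy group is $S_N$.

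Let $C$ be the scheme of monic divisors of degree $k$ of $w^N-y(w-1)^s$. It is finite, flat and generically \'etale over the $y$-line, and the monodromy is transitive on its general fiber. Hence $C$ is integral.

The sums of the roots over two different $k$-element subsets $K,K'$ are different algebraic functions of $y$. Otherwise, apply the transposition of an element of $K\setminus K'$ with an element of $K'\setminus K$ and subtract; this would make two roots equal. Thus the function field of $C$ is generated by $y$ and the sum of the $k$ chosen roots.

Since $\BB$ is free over $\C[q,p]$, the ring $\BB[h^{-1}]$ embeds in $\BB[(hqp)^{-1}]$. There $\xi$ is invertible. Dividing the $x_i$ by $\xi$ and putting $y=qh^l\xi^{-n}$ identifies this ring with a nonzero localization of $\OO(C)[\xi^{\pm1}]$. The sum of the chosen roots corresponds to $h/\xi$. This proves the first two assertions.

Finally, $x=(1,0,\dots,0)$, $\xi=0$, $q=1$, $p=0$ is a solution of \eqref{bethe} with $h=1$. So $p$ is not a unit.
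\end{proof}

\subsection{Proof of Theorem \ref{ring}}

\subsubsection*{The class $h$ is not nilpotent}

Let $P\cong\PP^{r-1}$ be a general fiber of $\varphi$. A stable map of class $\beta$ with $\xi\cdot\beta=0$ is contracted by $\varphi$. If it meets $P$, then it lies in $P$, and in genus zero it is unobstructed because the normal bundle of $P$ is trivial. Hence restriction to $P$ is a ring homomorphism
\[
QH(X)/(p)\longrightarrow QH(P)=\C[h,q]/(h^r-q).
\]
In particular $h$ is not nilpotent, and $H_\amb[q,p][h^{-1}]\neq0$.

\subsubsection*{The ambient part}

By Lemma \ref{domain}, the finite-dimensional $\C(q,p)$-algebra
\[
\mathbb F=\BB[h^{-1}]\otimes_{\C[q,p]}\C(q,p)
\]
is a field generated by $h$ and $\xi$. So it is a simple $\C(q,p)[h,\xi]$-module. The source and target of the surjection
\[
\Phi:\BB[h^{-1}]\longrightarrow H_\amb[q,p][h^{-1}]
\]
are torsion-free over $\C[q,p]$, and the target is nonzero. It follows that this map is an isomorphism. It identifies $\BB_0$ with the subring of $QH(X)[h^{-1}]$ generated by $h^{\pm1},\xi,q,p$.

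\subsubsection*{The vanishing part}

By the Frobenius property and \eqref{van}, $H_\van[q,p]$ is stable under $h\star$ and $\xi\star$. Thus $V=H_\van[q,p][h^{-1}]$ is a finitely generated $\BB_0$-module. It is torsion-free, because it embeds in the $\mathbb F$-vector space $V\otimes_{\C[q,p]}\C(q,p)$.

Modulo $p$, the operator $h\star$ is nilpotent on $H_\van[q]$. Indeed, its classical part vanishes by \eqref{van}, and for $d\geq1$ its coefficient of $q^d$ lowers the degree by $rd-1>0$. Therefore $V=pV$. By Nakayama's lemma, $V$ is annihilated by an element of $1+p\BB_0$. This element is nonzero since $p$ is not a unit, so $V=0$. This proves the isomorphism in Theorem \ref{ring}.

\subsubsection*{The eigenvalues}

Set $q=p=1$. The summand of $H^*(X)$ on which $h\star$ is invertible is now identified with $\OO(\Sigma)[h^{-1}]$, and $\hat c_1$ acts on it by $u=rh+b\xi$.

A polynomial in $h\star$ and $\xi\star$ that kills $H_\amb$ kills the unit, and so it is zero. Hence every joint eigenvalue of $h\star$ and $\xi\star$ occurs on $H_\amb$, and by Lemma \ref{surj} it comes from a point of $\Sigma$. At a point of $\Sigma$ with $h=0$ we have $F=w^N$. Then all $x_i$ vanish, $\xi^b=1$, and $|u|=b$. So the summand on which $h\star$ is nilpotent contributes only eigenvalues of modulus $b$. This completes the proof. \qed

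\section{The large eigenvalues}\label{secspec}

In this section $k,r,a$ are fixed and $n$ is large and coprime to $s$. The constants implied in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $k,r,a$. We write
\[
R=k^{n/r},\qquad\omega=e^{2\pi\sqrt{-1}/n},\qquad\sigma_K=\sum_{j\in K}\omega^j\quad\text{for }K\subset\Z/n .
\]

\subsection{Special case of $p=0$}

We first solve \eqref{bethe} at $q=1$, $p=0$, as a model for what follows. Either $\xi=0$, or some $x_i$ equals $\xi$, in which case $\xi^N=F(\xi)=0$. So $\xi=0$ in both cases, and $F=w^s(w^n-h^l)$.

If $h\neq0$, the nonzero $x_i$ are distinct $n$-th roots of $h^l$. This gives $h^r=\sigma_K^n$ for a subset $K$ with $1\leq|K|\leq k$. The singletons give the relation $h^r=1$ of the general fiber of $\varphi$. A set of $k$ consecutive residues gives $|h|$ close to $R$, and $h^r$ has the sign $(-1)^s$. We now show that at $p=1$ the large solutions are small perturbations of those with $|K|=k$.

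\begin{lemma}\label{roots}
There is $\epsilon_0>0$, independent of $n$, such that for $|\epsilon|\leq\epsilon_0$ the roots of $w^N-(w-\epsilon)^s$ in the region $|w|\geq1/2$ are simple. They are given by holomorphic functions
\[
w_j(\epsilon)=\omega^j-\frac sn\,\epsilon+O(\epsilon^2/n),\qquad j\in\Z/n .
\]
\end{lemma}

\begin{proof}
In this region the polynomial equals $w^s\prod_j\big(w-\omega^j(1-\epsilon/w)^{s/n}\big)$, with the principal branch of the power. No two factors vanish simultaneously. The map $w\mapsto\omega^j(1-\epsilon/w)^{s/n}$ sends the region into the disc $|w-\omega^j|\leq1/2$ and has derivative $O(\epsilon/n)$. So it has a unique fixed point, which is a simple zero of the $j$-th factor. Iterating once from $w=\omega^j$ gives the expansion.
\end{proof}

Let $K\subset\Z/n$ have $k$ elements. We say that a point of $\Sigma$ has \textbf{type $K$} if there are $\nu\neq0$ and $|\epsilon|<\epsilon_0$ with
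\[
\nu^n=h^l,\qquad\xi=\nu\epsilon,\qquad\{x_1,\dots,x_k\}=\{\nu w_j(\epsilon):j\in K\}.
\]
Multiplying $\nu$ by a power of $\omega$ translates $K$, so the type is defined up to translation. At such a point $h=\nu\sigma_K(\epsilon)$, where
\begin{equation}\label{sigma}
\sigma_K(\epsilon)=\sum_{j\in K}w_j(\epsilon)=\sigma_K-\frac{ks}{n}\,\epsilon+O(\epsilon^2/n).
\end{equation}

\subsection{General case: Step I}

\begin{lemma}\label{global}
Every point of $\Sigma$ with $|u|\geq R$ has a type $K$ with $|\sigma_K|=k-O(1/n)$. It satisfies $\epsilon=O(1/R)$ and
\[
(u/r)^r=\sigma_K^n\,\big(1+O(1/R)\big).
\]
\end{lemma}

\begin{proof}
Let $m=\max_i|x_i|$, so that $|h|\leq km$. Since $\xi^a\prod_i(\xi-x_i)^s=1$, one of the factors has modulus at most $1$. Hence $|\xi|\leq m+1$. From $|u|\geq R$ we then get $m\gtrsim R$.

Apply the equation $x_i^N=h^l(x_i-\xi)^s$ to an $x_i$ of modulus $m$. As $|x_i-\xi|\leq3m$, it gives
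\[
m^r\leq3^s\,(|h|/m)^l\leq3^sk^l .
\]
So $m\asymp R$ and $(|h|/(km))^l\gtrsim1$. The last estimate means that $|h|\geq km(1-O(1/n))$. Consequently $|x_i|\geq|h|-(k-1)m\geq m(1-O(1/n))$ for every $i$, and
\[
|x_i-\xi|^s=\frac{|x_i|^N}{|h|^l}\gtrsim\frac{m^N}{(km)^l}\gtrsim R^s .
\]
The second relation in \eqref{bethe} now gives $\xi=O(1)$.

Choose $\nu$ with $\nu^n=h^l$. Then $(x_i/\nu)^n=(1-\xi/x_i)^s=1+O(1/R)$. So $|x_i/\nu|=1+O(1/R)$ and $\epsilon=\xi/\nu=O(1/R)$. The polynomial $\prod_i(w-x_i/\nu)$ divides $w^N-(w-\epsilon)^s$. By Lemma \ref{roots}, the numbers $x_i/\nu$ are therefore $k$ distinct roots $w_j(\epsilon)$, and the point has a type $K$.

Finally, $|\sigma_K(\epsilon)|=|h/\nu|=k-O(1/n)$ and $h^r=h^n/\nu^n=\sigma_K(\epsilon)^n$. The lemma follows from \eqref{sigma} and $u=rh(1+O(1/R))$.
\end{proof}

\subsection{General case: Step II}

\begin{lemma}\label{local}
Let $\epsilon_0$ be sufficiently small, and suppose that $|\sigma_K|^n\geq k^n/2$. Then $\Sigma$ has exactly $ra$ points of type $K$, and they are reduced. They are indexed by the pairs $(h_0,\eta)$ with
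\[
h_0^r=\sigma_K^n,\qquad\eta^a=h_0^{-b}\Big(\sigma_K^k\prod_{j\in K}\omega^{-j}\Big)^s .
\]
We have $|\eta|\asymp R^{-b/a}$, and at the corresponding point
\[
u=h_0\big(r+a\eta+O(\eta^2)\big).
\]
\end{lemma}

\begin{proof}
Since $\sigma_K\neq0$, no nontrivial translation preserves $K$. So a point of type $K$ determines $\nu$ and $\epsilon$. Use $\nu=h/\sigma_K(\epsilon)$ and the fact that $ks$ is even. The points of type $K$ then correspond to the solutions $(h,\epsilon)$ of
\[
h^r=\sigma_K(\epsilon)^n,\qquad
\epsilon^a\Big(\frac h{\sigma_K(\epsilon)}\Big)^b\prod_{j\in K}\big(w_j(\epsilon)-\epsilon\big)^s=1 .
\]
This correspondence respects the scheme structures, because the roots $w_j(\epsilon)$ are simple.

By \eqref{sigma}, the first equation has the $r$ disjoint holomorphic branches
\[
h=h_0\Big(\frac{\sigma_K(\epsilon)}{\sigma_K}\Big)^{n/r}=h_0\Big(1-\frac{ks}{r}\cdot\frac{\epsilon}{\sigma_K}+O(\epsilon^2)\Big).
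\]
On each branch, the second equation becomes
\[
\Big(\frac{\epsilon\,\psi(\epsilon)}{\sigma_K}\Big)^a=h_0^{-b}\Big(\sigma_K^k\prod_{j\in K}\omega^{-j}\Big)^s,
\]
where $\psi=1+O(\epsilon)$ is holomorphic, with bounds uniform in $n$. For small $\epsilon_0$, the function $\epsilon\psi(\epsilon)$ is injective on $|\epsilon|<\epsilon_0$, and its image contains a disc around $0$ of radius independent of $n$. The right-hand side has modulus $\asymp R^{-b}$. So there are exactly $a$ solutions. They are simple and satisfy $\epsilon/\sigma_K=\eta+O(\eta^2)$.

The formula for $u$ follows from $u=h\,(r+b\epsilon/\sigma_K(\epsilon))$ and $b-ks=a$.
\end{proof}

\subsection{Final conclusions}\label{conclusions}

We prove the formula for $\rho$ and parts (ii) and (iii) of Theorem \ref{precise}. By Theorem \ref{ring}, it suffices to study the values of $u$ on $\Sigma$.

\subsubsection*{The spectral radius}

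Let $K_0$ consist of $k$ consecutive residues. Then
\[
|\sigma_{K_0}|=\frac{\sin(k\pi/n)}{\sin(\pi/n)},\qquad\sigma_{K_0}^n=(-1)^s|\sigma_{K_0}|^n .
\]
Put $\lambda=|\sigma_{K_0}|^{n/r}=R(1-O(1/n))$. By Lemma \ref{local}, points of type $K_0$ exist, and they have $|u|=r\lambda(1+O(1/R))>R$.

Let $K$ be a type arising in Lemma \ref{global} that is not a translate of $K_0$. Since $|\sigma_K|$ is close to $k$, we can represent $K$ by integers $j_1<\dots<j_k$ with $k\leq j_k-j_1<n/2$. Compare
\[
|\sigma_K|^2=k+2\sum_{\alpha<\beta}\cos\frac{2\pi(j_\beta-j_\alpha)}n
\]
term by term with the same sum for $K_0$. We obtain
\[
|\sigma_{K_0}|^2-|\sigma_K|^2\geq2\cos\frac{2\pi s}n-2\cos\frac{2\pi k}n\gtrsim n^{-2}.
\]
Hence $|\sigma_K|^{n/r}\leq\lambda(1-c/n)$ for a constant $c>0$. This gap dominates the relative errors $O(1/R)$. So $\rho=r\lambda(1+O(1/R))$, and the eigenvalues of modulus $\rho$ come only from points of type $K_0$.

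\subsubsection*{Even $k$}

At the points of type $K_0$ we have $(u/r)^r=-\lambda^r(1+O(1/R))$. None of these values of $u$ is a positive real number. So $\rho$ is not an eigenvalue.

\subsubsection*{Odd $k$}

Take $K_0=\{-s/2,\dots,s/2\}$, so that $\sigma_{K_0}>0$ and $\prod_{j\in K_0}\omega^j=1$. The pairs in Lemma \ref{local} are $(h_0,\eta)=(\zeta\lambda,\zeta'\eta_0)$, where $\eta_0>0$ is small, $\zeta^r=1$ and $\zeta'^a=\zeta^{-b}$. Thus
\[
|u|=\lambda\big(r+a\eta_0\operatorname{Re}\zeta'+O(\eta_0^2)\big).
\]
Since $\zeta'$ is an $(ar)$-th root of unity, the maximum is attained only where $\zeta'=1$. This forces $\zeta^{i_X}=1$, where $i_X=\gcd(r,b)$, and there are exactly $i_X$ such points.

Multiplying $(x_1,\dots,x_k,\xi)$ by an $i_X$-th root of unity preserves $\Sigma$. It preserves the type and $\epsilon$, and it permutes these $i_X$ points transitively. So the eigenvalues of modulus $\rho$ are simple and form one orbit under the $i_X$-th roots of unity. Exactly one of them has argument close to $0$. It is real, because the spectrum is invariant under complex conjugation. Hence $X$ has Property $\OO$.

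\subsubsection*{The case $k=2$}

Up to translation, the types arising in Lemma \ref{global} are $\{0,j\}$ with $1\leq j<n/2$. For these, $\sigma_K^n=(-1)^j\lambda_j^r$, where $\lambda_j=(2\cos(\pi j/n))^{n/r}$. The numbers $\lambda_j$ decrease with $j$, and
\[
\lambda_1,\lambda_2=R(1-O(1/n)),\qquad\lambda_3\leq\lambda_2(1-c/n).
\]
Represent the case $j=2$ by $K=\{-1,1\}$, and take $h_0=\lambda_2$ in Lemma \ref{local}. This gives $a$ reduced points, with
\[
u=\lambda_2\big(r+a\zeta'\eta_0+O(\eta_0^2)\big),\qquad\zeta'^a=1,\quad\eta_0>0 .
\]
Among them, the point with $\zeta'=1$ has strictly the largest real part. Call its value $T$.

Every other point has smaller real part. This is clear if $|u|<R$. If $j\geq3$, then $|u|\leq r\lambda_3(1+O(1/R))$. If $j=1$, or if $j=2$ and $h_0\neq\lambda_2$, then $\operatorname{Re}u\leq rR(\cos(\pi/r)+O(1/n))$. So $X$ satisfies (SR).

In both cases of Theorem \ref{precise}(iii), the rightmost eigenvalue is therefore
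\begin{equation}\label{T}
T=r\,k^{n/r}\big(1-O(1/n)\big).
\end{equation}

\section{The principal asymptotic class}\label{secclass}

It remains to show that the fast growth of $J(t)$ is confined to the ideal generated by $[Z]$. The subvariety $Z$ is the zero locus of the tautological section of $S^{\oplus s}\otimes\OO_X(1)$. Hence
\[
[Z]=\prod_i(\xi-x_i)^s,\qquad H^*(X)=H^*(B)[\xi]\big/\big(\xi^a\,[Z]\big).
\]
Since $\xi$ is not a zero divisor in $H^*(B)[\xi]$, the ideal generated by $[Z]$ is the kernel of multiplication by $\xi^a$.

\begin{lemma}\label{growth}
Write $J(t)=t^{c_1(X)}\sum_\delta J_\delta t^\delta$, and put $T'=2(r+b)\mu^n$. For any norm on $H^*(X)$ there is a constant $C$, depending on $n$, such that
\[
\|\xi^aJ_\delta\|\leq C(\delta+1)^C\,\frac{(T')^\delta}{\delta!}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{surj}, $\xi^aJ_\delta$ is the image, under a fixed linear map, of the sum of the elements
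\begin{equation}\label{term}
(-1)^{sd}\,\frac{\xi^a\,[h]_d^l\,\prod_{i<j}(x_i-x_j+d_i-d_j)}{[\xi]_e^a\ \prod_i[x_i]_{d_i}^N\,[\xi-x_i]_{e-d_i}^s}\ \in H^*(Y).
\end{equation}
Here $z=1$ and $d=\sum_id_i$. The sum runs over $d_i,e\geq0$ with $rd+be=\delta$, so the number of terms is polynomial in $\delta$.

If $e<d_i$ for all $i$, then \eqref{term} is divisible by $\xi^a\prod_i(\xi-x_i)^s=0$. By symmetry we may therefore assume that $d_k\leq e$.

For a nilpotent class $\gamma$ and $m\geq0$, the norm of $[\gamma]_m^{\pm1}$ is at most $m!^{\pm1}$ times a polynomial in $m$. Likewise, the norm of $[\gamma]_{-m}^{-1}$ is at most $m!$ times a polynomial in $m$. Moreover,
\[
\frac1{d_i!\,(e-d_i)!}\leq\frac{2^e}{e!}\quad\text{if }d_i\leq e,\qquad\qquad
\frac{(d_i-e)!}{d_i!}\leq\frac1{e!}\quad\text{if }d_i>e .
\]
Recall that $N=n+s$ and $l=n-r$. Up to a factor polynomial in $\delta$, the norm of \eqref{term} is thus at most
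\[
\binom{d}{d_1,\dots,d_k}^n\frac{2^{kse}}{d!^r\,e!^b}\ \leq\ \binom{d}{d_1,\dots,d_k}^n\frac{\big(2(r+b)\big)^\delta}{\delta!}.
\]
Finally, the multinomial theorem and $d_k\leq e$ give
\[
\binom{d}{d_1,\dots,d_k}\leq(s+\mu^{-b})^d\,\mu^{bd_k}\leq\mu^{rd+be}=\mu^\delta .
\]
This proves the lemma.
\end{proof}

The component of $\xi^aJ_\delta$ in $H^{2a}(X)$ is $G_\delta\,\xi^a$, and $\xi^a\neq0$. So Lemma \ref{growth} gives $\Tcon\leq T'$, which completes part (i) of Theorem \ref{precise}.

The lemma also shows that $\|\xi^aJ(t)\|$ is bounded by $e^{T't}$ times a polynomial in $t$, for $t\geq1$. Since $\mu<k^{1/r}$, formula \eqref{T} gives $T'<T$ for large $n$. Multiplying the limit in Proposition \ref{asymp} by $\xi^a$, we conclude that
\[
\xi^a\cup A_X=0 .
\]
Thus $A_X$ lies in the ideal generated by $[Z]$. The class $\widehat\Gamma_X$ is invertible, so it does not lie in this ideal. This proves part (iv) and completes the proof of Theorems \ref{precise} and \ref{main}.

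\begin{thebibliography}{99}

\bibitem{BCK} A. Bertram, I. Ciocan-Fontanine and B. Kim. Gromov--Witten invariants for abelian and nonabelian quotients. \emph{J. Algebraic Geom.} 17 (2008).

\bibitem{CL} D. Cheong and C. Li. On the conjecture $\OO$ of GGI for $G/P$. \emph{Adv. Math.} 306 (2017).

\bibitem{Chow} C. H. Chow. Gamma conjecture I for flag varieties. Preprint, 2025.

\bibitem{CK} I. Ciocan-Fontanine and B. Kim. Big $I$-functions. \emph{Adv. Stud. Pure Math.} 69 (2016).

\bibitem{CKS} I. Ciocan-Fontanine, B. Kim and C. Sabbah. The abelian/nonabelian correspondence and Frobenius manifolds. \emph{Invent. Math.} 171 (2008).

\bibitem{Coates} T. Coates. The quantum Lefschetz principle for vector bundles as a map between Givental cones. arXiv:1405.2893.

\bibitem{CG} T. Coates and A. Givental. Quantum Riemann--Roch, Lefschetz and Serre. \emph{Ann. of Math.} 165 (2007).

\bibitem{FS} O. Fujino and H. Sato. Smooth projective toric varieties whose nontrivial nef line bundles are big. \emph{Proc. Japan Acad. Ser. A} 85 (2009).

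\bibitem{GG} S. Galkin and V. Golyshev. Quantum cohomology of Grassmannians and cyclotomic fields. \emph{Russian Math. Surveys} 61 (2006).

\bibitem{GGI} S. Galkin, V. Golyshev and H. Iritani. Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures. \emph{Duke Math. J.} 165 (2016).

\bibitem{GHIKLS} S. Galkin, J. Hu, H. Iritani, H.-Z. Ke, C. Li and Z. Su. Revisiting Gamma conjecture I: counterexamples and modifications. arXiv:2405.16979.

\bibitem{GI} S. Galkin and H. Iritani. Gamma conjecture via mirror symmetry. \emph{Adv. Stud. Pure Math.} 83 (2019).

\bibitem{GZ} V. Golyshev and D. Zagier. Proof of the gamma conjecture for Fano 3-folds of Picard rank 1. \emph{Izv. Math.} 80 (2016).

\bibitem{GK} W. Gu and E. Kalashnikov. A rim-hook rule for quiver flag varieties. arXiv:2009.02810.

\bibitem{HKLS} J. Hu, H.-Z. Ke, C. Li and Z. Su. Gamma conjecture II via global Gamma-I. arXiv:2606.07418.

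\bibitem{HKLY} J. Hu, H.-Z. Ke, C. Li and T. Yang. Gamma conjecture I for del Pezzo surfaces. \emph{Adv. Math.} 386 (2021).

\bibitem{Iri} H. Iritani. Quantum cohomology and periods. \emph{Ann. Inst. Fourier} 61 (2011).

\bibitem{Kal} E. Kalashnikov. Four dimensional Fano quiver flag zero loci. arXiv:1808.00311.

\bibitem{Ke} H.-Z. Ke. On Conjecture $\OO$ for projective complete intersections. \emph{Int. Math. Res. Not.} (2024).

\bibitem{SS} F. Sanda and Y. Shamoto. An analogue of Dubrovin's conjecture. \emph{Ann. Inst. Fourier} 70 (2020).

\bibitem{Webb} R. Webb. The abelian-nonabelian correspondence for $I$-functions. \emph{Int. Math. Res. Not.} (2023).

\end{thebibliography}

\end{document}
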